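\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.7\linespacing}{.4\linespacing}{\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Products of connected locales]{Connected metrizable locales with zero-dimensional product}
\author{Claude}
\date{Autonomous unpublished manuscript}

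\begin{abstract}
To every stationary set $A\subset\omega_1$ we attach a connected metrizable locale of weight $\aleph_1$. A finite product of these locales is connected if the corresponding sets have stationary intersection, and is zero-dimensional otherwise. In particular a product of two connected regular locales need not be connected, which settles the regular case of the product problem of K\v{r}\'{\i}\v{z} and Pultr. Next we construct, for each $n\geq1$, a metrizable locale whose $n$th power is connected and whose $(n+1)$st power is not. Finally we show that $\aleph_1$ is the least possible weight: every product of connected second countable locales, or of connected regular Lindel\"of locales, is connected.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of the early interest in locales came from the good behavior of their products. Isbell~\cite{Isbell} proved that products of paracompact locales are paracompact, Dowker and Strauss~\cite{DS} proved the same for regular Lindel\"of locales, and Johnstone~\cite{JTych} showed that the localic Tychonoff theorem needs no choice. The first two statements are false for topological spaces.

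With connectedness it is the other way round. The classical proof that $X\times Y$ is connected moves along slices $\{x\}\times Y$, and a locale may have no points $x$. K\v{r}\'{\i}\v{z} and Pultr showed that connectedness is preserved by products of locally connected locales~\cite{KP85}, and then found that it is not preserved in general~\cite{KP89}; see also \cite[Chapter~XIII]{PP}. This leaves the question whether connectedness is productive for \emph{regular} locales, the setting of the theorems of Isbell and Dowker--Strauss. As far as we know, that question has been open since. We show that the answer is negative, even for metrizable locales, and that the failure can be complete:

\begin{theorem*}
There are two connected metrizable locales whose product is disconnected and zero-dimensional.
\end{theorem*}

Here zero-dimensional means that the complemented opens form a base. Thus a product of two non-empty metrizable locales can also be of smaller dimension than both factors. The theorem is obtained by taking two disjoint stationary sets in the following dichotomy (Theorem~\ref{thm main}):

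\begin{theorem*}
For each stationary set $A\subset\omega_1$ there is a metrizable locale $X_A$, of weight $\aleph_1$ and without points, such that
\[
X_{A_1}\times\cdots\times X_{A_r}
\]
is connected if $A_1\cap\cdots\cap A_r$ is stationary, and zero-dimensional otherwise.
\end{theorem*}

The main ingredient is a metric space $T$, built in Section~\ref{sec T}. It is connected because a certain kind of integer-valued function on the countable limit ordinals, which we call a \emph{bound}, does not exist. A locale can nevertheless carry a continuously varying bound, and from the viewpoint of such a locale $T$ is zero-dimensional (Proposition~\ref{prop zero}). In Section~\ref{sec sequences} we define $X_A$ as a sublocale of $T^\omega$ which locally carries a bound ``away from $A$''. If the intersection of the sets $A_s$ is not stationary, these partial bounds combine to a bound on the product. If it is stationary, they can all be made to exist in a forcing extension where $T$ is still connected, and we deduce that the product is connected.

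A variant of the construction deals with powers of a single locale (Theorem~\ref{thm powers}):

\begin{theorem*}
For each $n\geq1$ there is a metrizable locale $X$ of weight $\aleph_1$, with a point, such that $X^n$ is connected and $X^{n+1}$ is not.
\end{theorem*}

In Section~\ref{sec Lindelof} we show that no such examples exist in countable weight, even if one factor is allowed to be arbitrary (Corollary~\ref{cor positive}):

\begin{theorem*}
A product of connected locales is connected if every factor, with at most one exception, is second countable or regular Lindel\"of.
\end{theorem*}

\bigskip

Several of our tools come from point-set topology. The function $\Delta$ of \ref{subsec ladders} describes the metric of A.~H.~Stone's space of ladders~\cite{Stone}. The graph underlying $T$ is a version of the cobweb of Banakh, Vovk and W\'ojcik~\cite{BVW}. They, and before them Morayne and W\'ojcik~\cite{MW}, used inverse limits of such graphs to obtain connected metric spaces without non-trivial separable connected subsets. Disjoint stationary sets were used by Cohen~\cite{Cohen} and Fleissner--Kunen~\cite{FK} to produce Baire spaces whose product is not Baire. On the point-free side, we describe locales by propositional theories as in Fourman--Grayson~\cite{FG}, and our locales of sequences are relatives of the locale of enumerations of Joyal--Tierney~\cite{JT}. All our results are theorems of ZFC; forcing is only a method of proof.

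We end with two questions that our examples do not decide. We do not know whether a product of two connected localic groups must be connected. Nor do we know whether an infinite product of locales is connected as soon as all its finite subproducts are.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Frames and locales}

In this subsection we fix terminology. General references are \cite{JStone} and \cite{PP}.

We write $\cO(X)$ for the frame of opens of a locale $X$, and $f^*$ for the frame map corresponding to a locale map $f$. Topological spaces are regarded as locales, and opens are identified with open sublocales. A \emph{partition} of $X$ is a family of pairwise disjoint opens with join $1$; some of them may be $0$. The members of a partition are complemented. The locale $X$ is \emph{connected} if $0\neq1$ and these are the only complemented opens, and \emph{zero-dimensional} if every open is a join of complemented opens. Its \emph{weight} is the least cardinality of a base. It is \emph{regular} if every open $u$ is the join of the opens $v$ with $\neg v\vee u=1$, where $\neg v$ is the pseudocomplement of $v$.

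A locale is \emph{metrizable} if it admits a uniformity with a countable base \cite{Isbell}, \cite[Chapter~XI]{PP}. Metric spaces are metrizable locales, sublocales and countable products of metrizable locales are metrizable, and metrizable locales are regular.

\begin{lemma}\label{lem regular}
Let $Z$ be a zero-dimensional open sublocale of a regular locale $X$. Then every open $u\leq Z$ is a join of complemented opens of $X$.
\end{lemma}

\begin{proof}
The open $u$ is a join of opens $v$ with $\neg v\vee u=1$, and each such $v$ is a join of opens $k$ having a complement $k'$ in $Z$. Then $k'\vee\neg v$ is a complement of $k$ in $X$.
\end{proof}

\subsection{Presentations and ranks}\label{subsec ranks}

Let $\cB$ be a meet-semilattice with top. Suppose that for each $B\in\cB$ certain sets of elements below $B$ are designated as \emph{covers} of $B$, and that these are \emph{stable}: if $\cC$ covers $B$ and $B'\leq B$, then $\{C\wedge B'\mid C\in\cC\}$ covers $B'$. Call a down-set of $\cB$ \emph{saturated} if it contains $B$ whenever it contains a cover of $B$. By \cite[II.2.11]{JStone}, the saturated down-sets form the frame freely generated by the meet-semilattice $\cB$ subject to the relations $B=\bigvee\cC$, for $\cC$ a cover of $B$. We write $[B]$ for the image of $B$ in this frame.

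\begin{lemma}\label{lem rank}
Let $\cR\subset\cB$ be a down-set. To every $B$ with $[B]\leq\bigvee_{R\in\cR}[R]$ one can assign an ordinal, its \emph{rank over $\cR$}, in such a way that either $B\in\cR$, or $B$ has a cover all of whose members have smaller rank.
\end{lemma}

\begin{proof}
Put $\cR^0=\cR$. For $\gamma>0$, let $\cR^\gamma$ consist of the elements of $\bigcup_{\delta<\gamma}\cR^\delta$ and the elements having a cover contained in this union. By stability each $\cR^\gamma$ is a down-set. So the union of all the $\cR^\gamma$ is the saturated down-set generated by $\cR$, which is the set of all $B$ with $[B]\leq\bigvee_{R\in\cR}[R]$. Let the rank of $B$ be the least $\gamma$ with $B\in\cR^\gamma$.
\end{proof}

\subsubsection{Products}\label{sss products}
Let $(X_k)_{k\in K}$ be a family of locales. A \emph{box} is a family $B=(B_k)_{k\in K}$ of opens $B_k\in\cO(X_k)$, its \emph{sides}, all but finitely many of which are $1$. Write $B(k\mapsto v)$ for the box obtained by replacing the $k$th side by $v$. The frame of $\prod_kX_k$ is presented by the meet-semilattice of boxes with the \emph{coordinate covers}: $B$ is covered by
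\[
\{B(k\mapsto v)\mid v\in\cV\}\qquad\text{whenever } B_k=\textstyle\bigvee\cV .
\]
In this frame, $[B]=0$ if and only if some side of $B$ is $0$, and $0\neq[B]\leq[B']$ implies $B_k\leq B'_k$ for all $k$. See \cite[II.2.12]{JStone} and \cite[Chapter~IV]{PP}.

\subsection{Ladders and stationary sets}\label{subsec ladders}

A \emph{club} is a closed unbounded subset of $\omega_1$, and a set is \emph{stationary} if it meets every club. We use three standard facts~\cite[Chapter~8]{Jech}. A countable union of non-stationary sets is non-stationary. A function $h$ with $h(\alpha)<\alpha$ on a stationary set is constant on a stationary subset (Fodor's lemma). Finally, $\omega_1$ can be partitioned into any positive finite number of stationary sets. We also need the following result.

\begin{theorem}[Baumgartner--Harrington--Kleinberg~\cite{BHK}]\label{thm BHK}
For every stationary set $A\subset\omega_1$ there is a forcing extension $V[G]$ of the universe $V$ in which $A$ contains a club, and in which every $\omega$-sequence of elements of $V$ belongs to $V$.
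\end{theorem}

Let $\Lambda$ be the set of non-zero countable limit ordinals. For each $\alpha\in\Lambda$ fix a \emph{ladder}, that is, a strictly increasing cofinal map $L_\alpha:\omega\to\alpha$. For $\alpha\neq\beta$ in $\Lambda$ put
\[
\Delta(\alpha,\beta)=\min\{n\mid L_\alpha(n)\neq L_\beta(n)\}.
\]

\begin{definition}
Let $A\subset\omega_1$. A \emph{partial $A$-bound} is a partial function $g$ from $\Lambda$ to $\omega$ such that
\[
\Delta(\alpha,\beta)\leq\max(g(\alpha),g(\beta))
\]
for all $\beta<\alpha$ in its domain with $\alpha\notin A$. It is an \emph{$A$-bound} if its domain is $\Lambda$. A \emph{bound} is an $\emptyset$-bound.
\end{definition}

\begin{lemma}\label{lem nobound}
There is no bound.
\end{lemma}

\begin{proof}
Any $g:\Lambda\to\omega$ has a constant value $n$ on some stationary set. Applying Fodor's lemma $n+1$ times, we find $\alpha\neq\beta$ in this set with $L_\alpha(k)=L_\beta(k)$ for all $k\leq n$. Then $\Delta(\alpha,\beta)>n$.
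\end{proof}

\begin{lemma}\label{lem extend}
If $A$ contains a club, then every finite partial $A$-bound extends to an $A$-bound.
\end{lemma}

\begin{proof}
We first construct one $A$-bound $g$. Let $C\subset A$ be a club, and put $g=0$ on $\Lambda\cap C$. For $\alpha\in\Lambda\setminus C$ put $\delta(\alpha)=\sup(C\cap\alpha)<\alpha$. The fibers of $\delta$ are countable; enumerate each of them in order type at most $\omega$. Choose $g(\alpha)$ so large that $L_\alpha(g(\alpha))\geq\delta(\alpha)$, and that $g(\alpha)\geq\Delta(\alpha,\gamma)$ for the finitely many $\gamma$ listed before $\alpha$ in its fiber.

Let $\beta<\alpha$ with $\alpha\notin A$. If $\beta\leq\delta(\alpha)$, then $L_\alpha$ and $L_\beta$ differ at $g(\alpha)$. Otherwise $\beta$ lies in the same fiber as $\alpha$. In both cases the required inequality holds.

Now let $p$ be a partial $A$-bound with finite domain $D$. Extend it by giving $\alpha\notin D$ the largest of the values $g(\alpha)$ and $\Delta(\alpha,\gamma)$, for $\gamma\in D$. The result is an $A$-bound.
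\end{proof}

\begin{definition}
An \emph{$A$-bound on a locale $Z$} consists of a locale map $g(\alpha)$ from $Z$ to the discrete space $\omega$ for each $\alpha\in\Lambda$, or equivalently a partition $(\val{g(\alpha)=m})_{m\in\omega}$ of $Z$, such that
\[
\val{g(\alpha)=m}\wedge\val{g(\beta)=n}=0
\]
whenever $\beta<\alpha$, $\alpha\notin A$ and $\Delta(\alpha,\beta)>\max(m,n)$. For $A=\emptyset$ we speak of a \emph{bound on $Z$}.
\end{definition}

We use notation such as $\val{g(\alpha)<n}$ for the evident complemented opens of $Z$.

\begin{lemma}\label{lem combine}
If $Z$ carries an $A_s$-bound for $s=1,\dots,r$, and $A_1\cap\cdots\cap A_r$ is not stationary, then $Z$ carries a bound.
\end{lemma}

\begin{proof}
Call the given bounds $g_1,\dots,g_r$. Choose a club $A_0$ disjoint from the intersection. Lemma~\ref{lem extend} gives an $A_0$-bound $g_0$, which we regard as a constant $A_0$-bound on $Z$. Put $g(\alpha)=\max_{0\leq s\leq r}g_s(\alpha)$. Given $\beta<\alpha$, there is an $s$ with $\alpha\notin A_s$, and
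\[
\val{g(\alpha)=m}\wedge\val{g(\beta)=n}\ \leq\ \val{g_s(\alpha)\leq m}\wedge\val{g_s(\beta)\leq n}.
\]
The right-hand side is $0$ if $\Delta(\alpha,\beta)>\max(m,n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The metric space $T$}\label{sec T}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we first build a graph $\Gamma$. It is a disjoint union of stars, and a separation of these stars would yield a bound. We then remove the arcs from $\Gamma$ by substituting $\Gamma$ into each of its own edges, infinitely often.

\subsection{Construction}

\subsubsection{The graph $\Gamma$}
Let $N$ consist of a symbol $0$ together with all finite sequences of pairs $(\alpha,\beta)$ of distinct elements of $\Lambda$. We denote the empty sequence by $1$. A non-empty sequence is called a \emph{link}. It is uniquely of the form $\mu=\nu\cat(\alpha,\beta)$ with $\nu\in N\setminus\{0\}$, and we put $\Delta(\mu)=\Delta(\alpha,\beta)$.

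Take the real vector space with basis
\[
c_\nu\quad(\nu\in N),\qquad p_{\nu,\alpha}\quad(\nu\in N,\ \alpha\in\Lambda),\qquad u_\mu\quad(\mu\text{ a link}),
\]
and give it the $\ell^1$-norm. The \emph{edges} are the closed segments
\[
[\,c_\nu,\ p_{\nu,\alpha}\,]\qquad(\nu\in N,\ \alpha\in\Lambda)
\]
and, for each link $\mu=\nu\cat(\alpha,\beta)$, the two closed segments
\[
[\,c_\mu,\ p_{\nu,\alpha}+2^{-\Delta(\mu)}u_\mu\,],\qquad
[\,c_\mu,\ p_{0,\beta}+2^{-\Delta(\mu)}u_\mu\,].
\]
We say that this link \emph{approaches} $p_{\nu,\alpha}$ and $p_{0,\beta}$. The first end of an edge is its \emph{center}, and the second is its \emph{tip}. The \emph{star} of $\nu$ is the union of the edges with center $c_\nu$. Distinct stars are disjoint, and we let $\Gamma$ be their union, with the metric given by the norm.

Define two continuous maps $\sigma,\rho:\Gamma\to[0,1]$. Let $\sigma(y)$ be the sum of the $p$-coordinates of $y$. It maps each edge affinely onto $[0,1]$, taking the center to $0$ and the tip to $1$. Let
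\[
\rho(y)=\tfrac12\big(1+y(c_1)-y(c_0)\big),
\]
where $y(c_\nu)$ is the $c_\nu$-coordinate of $y$. Thus
\begin{equation}\label{eq rho}
\rho=\begin{cases}
\sigma/2 & \text{on the star of } 0,\\
1-\sigma/2 & \text{on the star of } 1,\\
1/2 & \text{elsewhere.}
\end{cases}
\end{equation}

A point $y$ with $\sigma(y)<1$ has a well-defined center, which is locally constant in $y$. A point $y$ with $\sigma(y)>0$ has a well-defined tip. This is continuous in $y$, since it is obtained by deleting the $c$-coordinates and dividing by $\sigma(y)$.

\begin{lemma}\label{lem base}
The space $\Gamma$ has a base of open sets each of which is relatively clopen in $\sigma^{-1}(D)$ for some open $D\subset[0,1]$.
\end{lemma}

\begin{proof}
Let $y\in\Gamma$, and let $D$ be a short open interval of $[0,1]$ around $\sigma(y)$. If $\sigma(y)=0$, take the points of $\sigma^{-1}(D)$ with center $y$. If $0<\sigma(y)<1$, take the points of $\sigma^{-1}(D)$ on the edge through $y$. This works because an edge is determined by its non-zero $c$- and $p$-coordinates, so that the open edges partition $\sigma^{-1}(0,1)$ into open sets. If $\sigma(y)=1$, take the points of $\sigma^{-1}(D)$ whose tip lies in a small clopen neighborhood of $y$ in the space of tips. Such neighborhoods exist because only countably many distances occur between tips. Since edges have length at most $3$, in each case we get arbitrarily small neighborhoods of $y$.
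\end{proof}

\begin{definition}
Let $T$ be the closed subspace
\[
T=\{(y_0,y_1,\dots)\mid \rho(y_{n+1})=\sigma(y_n)\text{ for all } n\}
\]
of the topological product of countably many copies of $\Gamma$. It is metrizable, of weight at most $\aleph_1$, and contains the points
\[
a=(c_0,c_0,c_0,\dots),\qquad b=(c_1,c_0,c_0,\dots).
\]
\end{definition}

For an edge $e$, let $\iota_e:T\to T$ be the map that puts in front of $(y_0,y_1,\dots)$ the unique point $y\in e$ with $\sigma(y)=\rho(y_0)$. It is a homeomorphism onto
\[
T_e=\{y\in T\mid y_0\in e\}.
\]
If $e$ has center $c_\nu$ and tip $v$, then
\[
\iota_e(a)=(c_\nu,c_0,c_0,\dots),\qquad \iota_e(b)=(v,c_1,c_0,c_0,\dots).
\]

\subsection{Connectedness}

\begin{lemma}\label{lem nested}
Let $e_0,e_1,\dots$ be edges, and choose $y^n\in\iota_{e_0}\cdots\iota_{e_n}(T)$ for each $n$. Then the sequence $(y^n)$ converges in $T$, and its limit depends only on the edges.
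\end{lemma}

\begin{proof}
The set $\iota_{e_0}\cdots\iota_{e_n}(T)$ consists of the $y\in T$ with $y_k\in e_k$ for all $k\leq n$, so these sets decrease. By \eqref{eq rho}, on any edge $\rho$ is a $\frac12$-Lipschitz function of $\sigma$. Downward induction on $k$ gives $|\sigma(y_k)-\sigma(y'_k)|\leq2^{k-n}$ for any two points $y,y'$ of the $n$th set and all $k\leq n$. Hence the $k$th coordinates converge in $e_k$, to a limit independent of the choices. The limit point lies in $T$ because $T$ is closed.
\end{proof}

\begin{proposition}\label{prop Tconn}
The space $T$ is connected.
\end{proposition}

\begin{proof}
Let $\varphi:T\to\{0,1\}$ be continuous, and put $\varphi_\nu=\varphi(c_\nu,c_0,c_0,\dots)$. In particular $\varphi_0=\varphi(a)$ and $\varphi_1=\varphi(b)$. We first show:
\begin{equation}\label{eq step}
\text{if $\varphi\iota_e(a)=\varphi\iota_e(b)$ for all edges $e$, then $\varphi_\nu=\varphi_0$ for all $\nu$.}
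\end{equation}
Under this hypothesis the continuous function $v\mapsto\varphi(v,c_1,c_0,\dots)$ on the space of tips has the value $\varphi_\nu$ on the tips of the star of $\nu$. By continuity at $p_{\nu,\alpha}$ there is an integer $m(\nu,\alpha)\geq0$ such that $\varphi_\mu=\varphi_\nu$ for all links $\mu$ approaching $p_{\nu,\alpha}$ with $\Delta(\mu)>m(\nu,\alpha)$. Fix $\nu\neq0$ and put $g(\alpha)=\max(m(\nu,\alpha),m(0,\alpha))$. By Lemma~\ref{lem nobound} there are $\alpha\neq\beta$ with $\Delta(\alpha,\beta)>\max(g(\alpha),g(\beta))$. For $\mu=\nu\cat(\alpha,\beta)$ we get $\varphi_\nu=\varphi_\mu=\varphi_0$, proving \eqref{eq step}.

Suppose now that $\varphi(a)\neq\varphi(b)$. Applying \eqref{eq step} repeatedly, we find edges $e_0,e_1,\dots$ such that every $\varphi\iota_{e_0}\cdots\iota_{e_n}$ takes different values at $a$ and $b$. By Lemma~\ref{lem nested} this contradicts the continuity of $\varphi$. So $\varphi(a)=\varphi(b)$ for every continuous $\varphi$.

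This applies to the maps $\varphi\iota_e$ too, so the hypothesis of \eqref{eq step} always holds. Hence $\varphi\iota_e(a)=\varphi(a)$ for all $\varphi$ and $e$, and by induction $\varphi\iota_{e_0}\cdots\iota_{e_n}(a)=\varphi(a)$ for all edges $e_0,\dots,e_n$. Given $y\in T$, choose edges $e_k\ni y_k$. By Lemma~\ref{lem nested} the points $\iota_{e_0}\cdots\iota_{e_n}(a)$ converge to $y$, and so $\varphi(y)=\varphi(a)$.
\end{proof}

\subsection{Maps from locales carrying a bound}

Throughout this subsection $Z$ is a locale carrying a bound $g$. We begin by using $g$ to separate the stars of $0$ and $1$.

\begin{lemma}\label{lem cut}
For every map $f:Z\to\Gamma$ there is a complemented open $k$ of $Z$ such that $\rho f$ factors through $[\frac12,1]$ on $k$, and through $[0,\frac12]$ on $\neg k$.
\end{lemma}

\begin{proof}
Define complemented opens $\chi_\nu$ of $Z$ recursively by
\[
\chi_0=0,\qquad\chi_1=1,\qquad
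\chi_{\nu\cat(\alpha,\beta)}=\chi_\nu\wedge\val{g(\alpha)<\Delta(\alpha,\beta)}.
\]
Let $\mu=\nu\cat(\alpha,\beta)$ and $m<\Delta(\mu)$. On $\val{g(\alpha)=m}$ we have $\chi_\mu=\chi_\nu$ by definition. On $\val{g(\beta)=m}$ we have $\chi_\mu=0=\chi_0$, because $g$ is a bound. Thus, for all $\lambda\in N$ and $\gamma\in\Lambda$,
\begin{equation}\label{eq agree}
\begin{gathered}
\text{if $\mu$ approaches $p_{\lambda,\gamma}$ and $\Delta(\mu)>m$,}\\
\text{then $\chi_\mu$ and $\chi_\lambda$ agree on $\val{g(\gamma)=m}$.}
\end{gathered}
\end{equation}

Let $O_\lambda$ be the star of $\lambda$ with the points $p_{\lambda,\gamma}$ removed. It is open in $\Gamma$, being the set where the $c_\lambda$-coordinate or, for a link, the $u_\lambda$-coordinate is positive. Let $O_{\lambda,\gamma,m}$ be the open set of all $y$ with $\sigma(y)>0$ whose tip is at distance less than $2^{-m}$ from $p_{\lambda,\gamma}$. For fixed $\lambda,\gamma,m$, the set $O_{\lambda,\gamma,0}$ is contained in $O_{\lambda,\gamma,m}\cup\bigcup_\mu O_\mu$, and the sets $O_\lambda$ and $O_{\lambda,\gamma,0}$ cover $\Gamma$. Since $\bigvee_m\val{g(\gamma)=m}=1$, it follows that $Z$ is covered by the opens
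\[
f^*O_\lambda\qquad\text{and}\qquad f^*O_{\lambda,\gamma,m}\wedge\val{g(\gamma)=m}.
\]

On each of these consider the restriction of $\chi_\lambda$. The restrictions agree on overlaps. Indeed, for $\lambda\neq\mu$ the sets $O_\lambda$ and $O_\mu$ are disjoint, and so are $O_{\lambda,\gamma,m}$ and $O_{\mu,\gamma',m'}$. Moreover $O_{\lambda,\gamma,m}$ meets $O_\mu$ only if $\mu$ approaches $p_{\lambda,\gamma}$ and $\Delta(\mu)>m$, and then \eqref{eq agree} applies.

Complemented opens are maps to the discrete two-point space, so they glue. We obtain a complemented open $k$ with $k\wedge f^*O_0=0$ and $f^*O_1\leq k$. Since $O_0=\rho^{-1}[0,\frac12)$ and $O_1=\rho^{-1}(\frac12,1]$, this is the assertion.
\end{proof}

\begin{proposition}\label{prop zero}
For every map $f:Z\to T$ and every open $U\subset T$, the open $f^*U$ is a join of complemented opens of $Z$.
\end{proposition}

\begin{proof}
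Let $f_n:Z\to\Gamma$ be the components of $f$, and put $r_n=\rho f_n$, so that $r_{n+1}=\sigma f_n$. We claim that for all $m$ and $n$ there is a finite partition of $Z$ on each member of which $r_n$ factors through a closed interval of length at most $2^{-m}$.

We argue by induction on $m$, for all $n$ at once. The case $m=0$ is trivial. Take a partition for $m$ and $r_{n+1}$, and let $k$ be a member with interval $[s,t]$. On $k$ the map $f_n$ factors through the closed subspace $\sigma^{-1}[s,t]$. If $t<1$, this subspace is the disjoint union of three relatively open parts, corresponding to the three cases of \eqref{eq rho}. They split $k$ into three opens, on which $r_n$ factors through $[\frac s2,\frac t2]$, $[1-\frac t2,1-\frac s2]$ and $\{\frac12\}$. If $t=1$, then $r_n$ factors on $k$ through $[\frac s2,1-\frac s2]$. Lemma~\ref{lem cut} then splits $k$ into two opens, on which $r_n$ factors through $[\frac s2,\frac12]$ and $[\frac12,1-\frac s2]$. In both cases the new intervals have length at most $(t-s)/2$, which proves the claim.

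It follows that $r_n^*D$ is a join of complemented opens for every open $D\subset[0,1]$. Indeed, $D$ is a union of open sets $D'$ with closure contained in $D$. For large $m$, the join of those members of the partition whose interval meets $D'$ lies between $r_n^*D'$ and $r_n^*D$.

Now let $O$ be relatively clopen in $\sigma^{-1}(D)$. Then $f_n^*O$ is complemented in $r_{n+1}^*D$. So it is the join of the complemented opens $k\wedge f_n^*O$, where $k$ runs over the complemented opens of $Z$ below $r_{n+1}^*D$. By Lemma~\ref{lem base}, every $f^*U$ is a join of finite meets of opens of the form $f_n^*O$, and the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locales of sequences}\label{sec sequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we turn a propositional theory into a metrizable locale, and show that its partitions into two opens are controlled by the models of the theory in suitable forcing extensions. We then apply this to theories describing $A$-bounds.

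\subsection{The locale of a theory}

Let $I$ be a set of cardinality $\aleph_1$, and list the edges with center $c_0$ without repetition as $(e_i)_{i\in I}$. For $x\subset I$ put
\[
J_x=\{a\}\cup\bigcup_{i\in x}T_{e_i},\qquad J=J_I .
\]
Each $T_{e_i}$ is a copy of $T$ containing $a$, so $J_x$ is connected by Proposition~\ref{prop Tconn}. The only point $y\in T$ with $y_0=c_0$ is $a$. Hence the \emph{spines} $U_i=T_{e_i}\setminus\{a\}$ are pairwise disjoint non-empty open subsets of $J$, with union $J\setminus\{a\}$.

Let $J^\omega$ be the countable power of $J$ in the category of locales, with projections $\pi_n$. The open
\[
\langle i\rangle=\bigvee_{n\in\omega}\pi_n^*U_i
\]
expresses that a sequence visits the spine $U_i$.

\begin{definition}
An \emph{axiom} is a pair $(F,H)$ of subsets of $I$ with $F$ finite, and a \emph{theory} $\Theta$ is a set of axioms. A \emph{model} of $\Theta$ is a set $x\subset I$ such that $F\subset x$ implies $H\cap x\neq\emptyset$, for all $(F,H)\in\Theta$. We let $X(\Theta)$ be the sublocale of $J^\omega$ defined by the relations
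\[
\bigwedge_{i\in F}\langle i\rangle\ \leq\ \bigvee_{j\in H}\langle j\rangle,\qquad (F,H)\in\Theta .
\]
\end{definition}

The locale $X(\Theta)$ is metrizable, of weight at most $\aleph_1$. Its points are the sequences in $J$ for which the indices of the visited spines form a model.

For the rest of this subsection fix theories $\Theta_1,\dots,\Theta_r$, and put
\[
X=X(\Theta_1)\times\cdots\times X(\Theta_r),\qquad K=\{1,\dots,r\}\times\omega .
\]
Then $X$ is a metrizable sublocale of $J^K$.

\begin{lemma}\label{lem localzero}
If an open sublocale $Z$ of $X$ carries a bound, then every open below $Z$ is a join of complemented opens of $X$.
\end{lemma}

\begin{proof}
The frame $\cO(Z)$ is generated by the inverse images of opens under the coordinate maps $Z\to J\subset T$. So $Z$ is zero-dimensional by Proposition~\ref{prop zero}, and Lemma~\ref{lem regular} applies.
\end{proof}

\subsubsection{A presentation of $X$}
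The frame $\cO(X)$ is presented by the boxes $B=(B_k)_{k\in K}$ of open subsets of $J$, with the coordinate covers of \ref{sss products} and the following \emph{axiom covers}. Let $(F,H)\in\Theta_s$, and suppose that for each $i\in F$ some side $B_{(s,n)}$ is contained in $U_i$. Then $B$ is covered by
\[
\{B(k\mapsto B_k\cap U_j)\mid k\in\{s\}\times\omega,\ j\in H\}.
\]
These covers are stable. They impose exactly the relations of $\Theta_s$ on the $s$th factor, since the boxes satisfying the condition have join $\bigwedge_{i\in F}\langle i\rangle$, pulled back from that factor. From now on $[B]$ denotes the open of $X$ defined by $B$.

For a tuple $x=(x_1,\dots,x_r)$ of subsets of $I$ we consider the set
\[
\Omega_x=\prod_{(s,n)\in K}J_{x_s}.
\]
When we say that a box $B$ meets or contains a subset of $\Omega_x$, we refer to the set $\prod_kB_k$.

\begin{lemma}\label{lem finite}
If $[B]\neq0$, there are finite sets $F_1,\dots,F_r\subset I$ such that
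\begin{enumerate}
\item no axiom of $\Theta_s$ of the form $(F,\emptyset)$ has $F\subset F_s$;
\item $B$ meets $\Omega_{(F_1,\dots,F_r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many sides of $B$ omit $a$, and each of them is the union of its intersections with the spines. Using coordinate covers we can therefore shrink $B$, keeping $[B]\neq0$, until each side either contains $a$ or is a non-empty subset of a spine. Let $F_s$ be the set of all $i$ such that some $B_{(s,n)}$ is contained in $U_i$. Then (2) is clear. If (1) failed, $B$ would have an empty axiom cover.
\end{proof}

\subsubsection{Forcing extensions}
Let $V[G]$ be a forcing extension with no new $\omega$-sequences of elements of $V$. It has the same reals and the same $\omega_1$ as $V$. Carrying out the construction of Section~\ref{sec T} in $V[G]$, with the same ladders, therefore yields the same metric spaces $\Gamma$, $T$ and $J$. Open sets from $V$ remain open. Proposition~\ref{prop Tconn} holds in $V[G]$, so there $J_x$ is connected for every $x\subset I$, including the new subsets.

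In what follows, the frame $\cO(X)$, the boxes, the covers and the ranks are always those of $V$. The next result is the key step.

\begin{proposition}\label{prop color}
Let $(W_0,W_1)$ be a partition of $X$. Let $V[G]$ be as above, and let $x=(x_1,\dots,x_r)\in V[G]$, where $x_s$ is a model of $\Theta_s$. Then:
\begin{enumerate}
\item every box $B$ meeting $\Omega_x$ has $[B]\neq0$;
\item there is exactly one $c\in\{0,1\}$ such that some box $B$ with $[B]\leq W_c$ meets $\Omega_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue in $V[G]$. A \emph{slice} is a subset of $\Omega_x$ obtained by fixing finitely many coordinates at points of the corresponding factors. The other coordinates are called \emph{free}. If $k=(s,n)$ is free in a slice $S$ and $z\in J_{x_s}$, we write $S_{k,z}$ for the slice obtained by also fixing the $k$th coordinate at $z$.

Suppose that a box $B$ meets a slice $S$. We claim that every cover of $B$ has a member meeting $S$. This is clear for coordinate covers. Consider an axiom cover given by $(F,H)\in\Theta_s$. For $i\in F$ the spine $U_i$ contains a side $B_{(s,n)}$, so it meets $J_{x_s}$, and $i\in x_s$. As $x_s$ is a model,
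\begin{equation}\label{eq witness}
\text{there exists } j\in H\cap x_s .
\end{equation}
Choose a free coordinate $k\in\{s\}\times\omega$ with $B_k=J$. Then $B(k\mapsto U_j)$ belongs to the cover and meets $S$. This proves the claim.

By induction on the rank of Lemma~\ref{lem rank}, we conclude that if $\cR\in V$ is a down-set of boxes, and a box $B$ with $[B]\leq\bigvee_{R\in\cR}[R]$ meets $S$, then some member of $\cR$ meets $S$. Taking $\cR=\emptyset$ gives (1).

Let $\cR_c$ be the set of boxes $B$ with $[B]\leq W_c$, and say that a slice \emph{sees the color} $c$ if it meets a member of $\cR_c$. Since $W_0\vee W_1=1$, every box has a rank over $\cR_0\cup\cR_1$, and by the previous paragraph every slice sees at least one color. We prove by induction on the rank of $B$ that
\[
\text{\emph{every slice $S$ contained in $B$ sees only one color.}}
\]
For the top box and $S=\Omega_x$ this gives (2). There are three cases.

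Suppose first that $B\in\cR_c$. If some $B'\in\cR_{1-c}$ met $S$, then so would $B\wedge B'$. But $[B\wedge B']=0$, contradicting (1).

Suppose next that $B$ has a coordinate cover, in the coordinate $k=(s,n)$, by boxes of smaller rank. If $k$ is fixed in $S$, then $S$ is contained in a member of the cover and we are done. If $k$ is free, then for every $z\in J_{x_s}$ the slice $S_{k,z}$ is contained in a member of the cover, so it sees exactly one color $\varphi(z)$. A box $B'$ that meets $S_{k,z}$ also meets $S_{k,z'}$ for every $z'$ in the neighborhood $B'_k\cap J_{x_s}$ of $z$. Thus $\varphi$ is locally constant on the connected space $J_{x_s}$, and hence constant. Since $S$ is the union of the slices $S_{k,z}$, it sees only this color.

Suppose finally that $B$ has an axiom cover, given by $(F,H)\in\Theta_s$, by boxes of smaller rank. Take $j$ as in \eqref{eq witness} and a point $z\in U_j$. Assume that $B'\in\cR_0$ and $B''\in\cR_1$ both meet $S$. Choose a free coordinate $k\in\{s\}\times\omega$ with $B_k=B'_k=B''_k=J$. Then $S_{k,z}$ meets both $B'$ and $B''$, and it is contained in the member $B(k\mapsto U_j)$ of the cover. This contradicts the induction hypothesis.
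\end{proof}

\subsection{The locales $X_A$}

\subsubsection{Axioms for bounds}\label{sss axioms}
Given sets $A^0,\dots,A^n\subset\omega_1$, take
\[
I=\{0,\dots,n\}\times\Lambda\times\omega .
\]
We call $\varepsilon$ the \emph{type} of $(\varepsilon,\alpha,m)$, and read this triple as the statement that the $\varepsilon$th function has value $m$ at $\alpha$. The \emph{basic axioms} are:
\begin{enumerate}
\item[(B1)] $(\{(\varepsilon,\alpha,m),(\varepsilon,\beta,m')\},\ \emptyset)$, whenever $\{(\alpha,m),(\beta,m')\}$ is not the graph of a partial $A^\varepsilon$-bound;
\item[(B2)] $(\{(\varepsilon,\alpha,m)\},\ \{(\varepsilon,\beta,m')\mid m'\in\omega\})$, for all $\varepsilon,\alpha,m,\beta$.
\end{enumerate}
A subset of $I$ is a model of the basic axioms precisely when, for each $\varepsilon$, its part of type $\varepsilon$ is empty or is the graph of an $A^\varepsilon$-bound.

Let $\Theta$ be a theory containing the basic axioms, and consider the open
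\[
E_\varepsilon=\bigvee_{\alpha,m}\langle(\varepsilon,\alpha,m)\rangle
\]
of $X(\Theta)$. For each $\alpha$ the opens $\val{g(\alpha)=m}=\langle(\varepsilon,\alpha,m)\rangle$ are pairwise disjoint by (B1), and they cover $E_\varepsilon$ by (B2). By (B1) again, they define an $A^\varepsilon$-bound on $E_\varepsilon$.

\begin{definition}
For a stationary set $A$, take $n=1$ and $A^0=A^1=A$. Let $\Theta_A$ consist of the basic axioms together with the axiom $(\emptyset,I)$, and put $X_A=X(\Theta_A)$.
\end{definition}

The additional axiom says that $X_A=E_0\vee E_1$. So $X_A$ carries an $A$-bound locally. We use two types because a single globally defined $A$-bound would itself partition the locale.

\begin{theorem}\label{thm main}
For every stationary set $A\subset\omega_1$, the locale $X_A$ is connected and metrizable, has weight $\aleph_1$, and has no points. For stationary sets $A_1,\dots,A_r$, the product
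\[
X=X_{A_1}\times\cdots\times X_{A_r}
\]
is connected if $A_1\cap\cdots\cap A_r$ is stationary. Otherwise it is zero-dimensional and disconnected.
\end{theorem}

\begin{proof}
Suppose that the intersection is stationary, and let $(W_0,W_1)$ be a partition of $X$. By Theorem~\ref{thm BHK} there is an extension $V[G]$, with no new $\omega$-sequences, in which every $A_s$ contains a club. We consider tuples $x=(x_1,\dots,x_r)$ in $V[G]$ with $x_s$ a model of $\Theta_{A_s}$, ordered by componentwise inclusion. Call such a tuple \emph{full} if every $x_s$ has elements of both types. By Lemma~\ref{lem extend}, applied in $V[G]$, full tuples exist. In particular $0\neq1$ in $\cO(X)$, by Proposition~\ref{prop color}(1).

Let $c(x)$ be the color given by Proposition~\ref{prop color}(2). If $x\subset x'$, then $\Omega_x\subset\Omega_{x'}$, and so $c(x)=c(x')$. For a full tuple $x$, let $x^\varepsilon$ be the tuple of its parts of type $\varepsilon$. Any two full tuples $x$ and $y$ are joined by the chain of tuples of models
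\[
x\ \supset\ x^0\ \subset\ x^0\cup y^1\ \supset\ y^1\ \subset\ y .
\]
Hence all full tuples have the same color.

Suppose that $W_c\neq0$. Choose a box $B$ with $0\neq[B]\leq W_c$, and finite sets $F_s$ as in Lemma~\ref{lem finite}. By (B1), the part of $F_s$ of either type is a finite partial $A_s$-bound. So Lemma~\ref{lem extend} provides a full tuple $x$ in $V[G]$ with $F_s\subset x_s$ for all $s$. Then $B$ meets $\Omega_x$, and $c=c(x)$. This can happen for only one value of $c$. Thus one of $W_0$, $W_1$ is $0$, and $X$ is connected.

The case $r=1$ shows that $X_A$ is connected. In this case every $i\in I$ lies in a model in $V[G]$. By Proposition~\ref{prop color}(1), the $\aleph_1$ pairwise disjoint opens $\pi_0^*U_i$ are therefore non-zero in $X_A$, and the weight is exactly $\aleph_1$. There are no points, because a sequence visits only countably many spines, whereas every model of $\Theta_A$ is uncountable.

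Suppose now that the intersection is not stationary. The locale $X$ is covered by the $2^r$ opens $Z=E_{\varepsilon_1}\times\cdots\times E_{\varepsilon_r}$. Each $Z$ carries an $A_s$-bound for every $s$, pulled back from the $s$th factor, and hence a bound by Lemma~\ref{lem combine}. By Lemma~\ref{lem localzero}, $X$ is zero-dimensional. Its frame has more than two elements, since $X$ is non-empty by \ref{sss products} and has no points. So $X$ has a complemented open other than $0$ and $1$.
\end{proof}

\begin{corollary}\label{cor many}
For every $n\geq1$ there are $n+1$ metrizable locales of weight $\aleph_1$ such that the product of all of them is zero-dimensional and disconnected, while the product of any proper subfamily is connected. In particular, connectedness is not preserved by binary products of regular locales.
\end{corollary}

\begin{proof}
Partition $\omega_1$ into stationary sets $S_0,\dots,S_n$, and take the locales $X_{\omega_1\setminus S_\varepsilon}$.
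\end{proof}

\subsection{Powers}

A locale embeds in its own powers through the diagonal. So a connected locale with a zero-dimensional finite power is a single point. Powers can however become disconnected, at any prescribed exponent.

\begin{theorem}\label{thm powers}
For every $n\geq1$ there is a metrizable locale $X$ of weight $\aleph_1$, with a point, such that $X^n$ is connected and $X^{n+1}$ is not.
\end{theorem}

\begin{proof}
Partition $\omega_1$ into stationary sets $S_0,\dots,S_n$ and put $A^\varepsilon=\omega_1\setminus S_\varepsilon$. Let $\Theta$ consist of the basic axioms of \ref{sss axioms} and the axioms $(\{i,j\},\emptyset)$, for all $i,j$ of different types. Put $X=X(\Theta)$. The empty set is a model, so the constant sequence $a$ is a point of $X$. We write $\mathbf a$ for the corresponding point of any power of $X$. Each $A^\varepsilon$ is stationary, so every $i\in I$ lies in a model in some extension given by Theorem~\ref{thm BHK}. As before, the opens $\pi_0^*U_i$ are non-zero in $X$. Thus $X$ has weight $\aleph_1$, and every $E_\varepsilon$ is non-zero.

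Let $(W_0,W_1)$ be a partition of $X^n$, with $\mathbf a$ in $W_0$. Then some box $B'$ with $[B']\leq W_0$ contains $\mathbf a$. Suppose that $0\neq[B]\leq W_1$, and take $F_1,\dots,F_n$ as in Lemma~\ref{lem finite}. Each $F_s$ involves at most one type, so some type $\eta$ occurs in none of them. Apply Theorem~\ref{thm BHK} to $S_\eta$. In the extension, $A^\varepsilon$ contains a club for every $\varepsilon\neq\eta$, so by Lemma~\ref{lem extend} each $F_s$ is contained in a model $x_s$ of $\Theta$. Now $\Omega_x$ meets $B$, and it meets $B'$ because it contains $\mathbf a$. This contradicts Proposition~\ref{prop color}(2). Hence $W_1=0$, and $X^n$ is connected.

On the other hand, the open $Z=E_0\times\cdots\times E_n$ of $X^{n+1}$ is non-zero. Since $A^0\cap\cdots\cap A^n=\emptyset$, it carries a bound by Lemma~\ref{lem combine}. By Lemma~\ref{lem localzero} it contains a non-zero complemented open of $X^{n+1}$. This open is not $1$, because $\mathbf a$ does not lie in $Z$.
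\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products of Lindel\"of locales}\label{sec Lindelof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that under a countability assumption the classical theorem survives. The missing points are replaced by filters that behave like points with respect to a countable elementary submodel. For elementary submodels in topology see Dow~\cite{Dow}. The filters are constructed by the Baire category argument which shows that countably presented locales are spatial~\cite{FG,Heckmann}.

\subsection{Points over a countable model}

An open is \emph{Lindel\"of} if each of its covers has a countable subcover.

\begin{definition}
A locale is \emph{Lindel\"of-based} if the open $1$ is Lindel\"of and the Lindel\"of opens form a base.
\end{definition}

In a second countable locale every open is Lindel\"of. In a regular Lindel\"of locale the cozero opens are Lindel\"of and form a base~\cite{MV}. So locales of both kinds are Lindel\"of-based.

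Let $M$ be a countable elementary submodel of $H(\theta)$, for a sufficiently large regular cardinal $\theta$, and let $X$ be a locale whose frame belongs to $M$. Recall that every countable set belonging to $M$ is a subset of $M$.

\begin{definition}
An \emph{$M$-point} of $X$ is a filter $x$ in the lattice $\cO(X)\cap M$ such that $\cV\cap x\neq\emptyset$ whenever $\cV\in M$ is a set of opens with $\bigvee\cV\in x$. The $M$-points form a topological space $\pt_M(X)$, with basic open sets $\hat u=\{x\mid u\in x\}$ for $u\in\cO(X)\cap M$.
\end{definition}

Taking $\cV=\emptyset$ shows that no $M$-point contains $0$.

\begin{lemma}\label{lem Mpoints}
\leavevmode
\begin{enumerate}
\item Every non-zero open $u\in M$ belongs to an $M$-point.
\item Let $X$ be Lindel\"of-based, and let $w\neq1$ be an open, not necessarily in $M$. Then some $M$-point contains no open below $w$.
\end{enumerate}
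\end{lemma}

\begin{proof}
List the sets of opens that belong to $M$ as $\cV_0,\cV_1,\dots$, each occurring infinitely often. We construct opens $u_0\geq u_1\geq\cdots$ in $M$. If $u_n\leq\bigvee\cV_n$, we choose $u_{n+1}$ below a member of $\cV_n\cap M$. Otherwise we put $u_{n+1}=u_n$. The filter generated by any such sequence is an $M$-point.

For (1), start with $u_0=u$ and keep $u_n\neq0$. This is possible because, if $u_n\leq\bigvee\cV_n$, then $u_n\wedge v\neq0$ for some $v\in\cV_n$, and by elementarity there is such a $v$ in $M$.

For (2), start with $u_0=1$, and keep $u_n$ Lindel\"of and not below $w$. If $u_n\leq\bigvee\cV_n$, then $u_n$ is the join of a countable set $D$ of Lindel\"of opens, each below a member of $\cV_n$. By elementarity we may take $D\in M$, and then $D\subset M$. Some element of $D$ is not below $w$; let it be $u_{n+1}$. By elementarity again, it lies below a member of $\cV_n\cap M$.
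\end{proof}

\begin{proposition}\label{prop ptM}
If $X$ is connected and Lindel\"of-based, then $\pt_M(X)$ is a connected space.
\end{proposition}

\begin{proof}
The space is non-empty by Lemma~\ref{lem Mpoints}(1). Suppose that it is the disjoint union of non-empty open sets $O_0$ and $O_1$, and put
\[
w_c=\bigvee\{u\in\cO(X)\cap M\mid\hat u\subset O_c\}.
\]
Both opens are non-zero, and they are disjoint by Lemma~\ref{lem Mpoints}(1). Every $M$-point contains an open below $w_0\vee w_1$, so $w_0\vee w_1=1$ by Lemma~\ref{lem Mpoints}(2). This contradicts the connectedness of $X$.
\end{proof}

\subsection{The product theorem}

\begin{theorem}\label{thm positive}
Let $(X_s)_{s\in S}$ be a family of connected Lindel\"of-based locales, and let $Y$ be any locale. Then every complemented open of $Y\times\prod_sX_s$ is the inverse image of a complemented open of $Y$.
\end{theorem}

\begin{proof}
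Let $(W_0,W_1)$ be a partition of the product, and let $\pi$ be the projection to $Y$. We use the presentation by boxes of \ref{sss products}, writing $B_Y$ for the side in $Y$. Let $\cR_c$ be the set of boxes with $[B]\leq W_c$, and put
\[
w_c=\bigvee\{B_Y\mid B\in\cR_c,\ [B]\neq0\}.
\]
Then $W_c\leq\pi^*w_c$, and hence $w_0\vee w_1=1$ by \ref{sss products}. If $w_0\wedge w_1=0$, it follows that $W_c=\pi^*w_c$, and we are done. So suppose that there are boxes $B^c\in\cR_c$ with $[B^c]\neq0$ and $u=B^0_Y\wedge B^1_Y\neq0$.

Choose $M$ containing the family of frames, the sets $\cR_c$, the boxes $B^c$, and the rank function over $\cR_0\cup\cR_1$, which is defined on all boxes. Fix an $M$-point $y$ of $Y$ with $u\in y$. By Proposition~\ref{prop ptM} the topological product
\[
P=\prod_{s\in S\cap M}\pt_M(X_s)
\]
is connected. Say that a box $B\in M$ \emph{contains} $x\in P$ if $B_Y\in y$ and $B_s\in x_s$ for all $s\in S\cap M$. The points contained in $B$ form an open subset of $P$. Note also that $B_s=1$ for $s\notin M$, because the finite set of indices with $B_s\neq1$ belongs to $M$.

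We claim that every $x\in P$ is contained in a box from $M\cap(\cR_0\cup\cR_1)$. The top box contains $x$, so there is a box $B\in M$ of least rank containing $x$. If $B\notin\cR_0\cup\cR_1$, it has a coordinate cover $\{B(k\mapsto v)\mid v\in\cV\}$ by boxes of smaller rank. By elementarity we may take $k$ and $\cV$ in $M$. By the definition of an $M$-point, some member of this cover belongs to $M$ and contains $x$. This contradicts minimality and proves the claim.

If two boxes contain $x$, their meet has no side equal to $0$, so it defines a non-zero open. Hence $x$ cannot be contained both in a box from $\cR_0$ and in a box from $\cR_1$. We have thus partitioned $P$ into two open sets. Both are non-empty, since $B^0$ and $B^1$ each contain a point of $P$ by Lemma~\ref{lem Mpoints}(1). This contradicts the connectedness of $P$.
\end{proof}

\begin{corollary}\label{cor positive}
A product of connected locales is connected if every factor, with at most one exception, is second countable or regular Lindel\"of. In particular, if two connected locales have a disconnected product, then both have weight at least $\aleph_1$.
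\end{corollary}

\begin{proof}
The product is non-empty by \ref{sss products}. Apply Theorem~\ref{thm positive}, taking for $Y$ the exceptional factor, or a point if there is none.
\end{proof}

\end{document}
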